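\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{qst}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\To}{\rightarrow}
\setlist[enumerate]{label=(\roman*)}

\title{One cannot hear whether an orbifold is good}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Laplace spectrum of a closed Riemannian orbifold does not determine whether it is covered by a manifold. In fact, a cyclic quotient of a closed manifold can be isospectral to a singular orbifold without any nontrivial covering. Among orbifolds that are covered by manifolds, the spectrum does not determine whether the covering can be chosen finite.
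\end{abstract}

\maketitle

\section{Introduction}

Thurston's covering theory \cite[Ch.~13]{Th} divides orbifolds into those that are global quotients of manifolds by discrete groups and those that are not. The standard example of the second kind is the teardrop, a $2$-sphere with a single cone point. Closed Riemannian orbifolds of either kind have a Laplace operator with discrete spectrum, cf.~\cite{DGGW}, and two of them are called \emph{isospectral} if their eigenvalues on functions agree with multiplicities. In this paper we decide whether the spectrum can tell the two kinds apart. All manifolds and orbifolds are assumed to be connected, and all orbifolds to be effective.

\begin{dfn}
An orbifold is \emph{good} if it is covered by a manifold, and \emph{bad} otherwise. It is \emph{very good} if it is covered by a manifold with finitely many sheets.
\end{dfn}

For $k\geq 2$ let $\Z_k$ act on $S^3\subset \C^2$ by rotations of the first coordinate.

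\begin{thm}\label{thm:main}
For every $k\geq 2$ the very good orbifold
\[
(S^3/\Z_k)\times S^3\times S^2\times S^2
\]
admits a Riemannian metric with respect to which it is isospectral to a bad closed Riemannian orbifold. The latter has no nontrivial coverings.

Moreover, in every dimension $n\geq 10$ there is an isospectral pair of closed Riemannian orbifolds of which one is very good and the other is bad.
\end{thm}

Closed orbifolds that are good but not very good were constructed by Lange \cite{La2}. The spectrum separates this intermediate class from neither of the other two.

\begin{thm}\label{thm:triple}
In every dimension $n\geq 22$ there are three mutually isospectral closed Riemannian orbifolds of which the first is bad, the second is good but not very good, and the third is very good.
\end{thm}

Parts of the proofs can be phrased in terms of Lange's metric approach to orbifold coverings \cite{La}, in which coverings are submetries with discrete fibers and the metric double along a mirror is a two-fold covering. The deck reflection of a double splits its heat trace as a sum $N+D$ of a Neumann and a Dirichlet part. The difference $N-D$ is the trace of the reflection. In the case of a hemisphere the product $(N+D)(N-D)$ turns out to be the heat trace of a Berger sphere, equivariantly with respect to a circle action. On the other hand, $N-D$ is essentially a theta function. Its duplication formula yields two manifolds with the same equivariant spectrum such that the circle orbits are contractible in one of them and have infinite order in the fundamental group of the other. We use these manifolds as fibers of bundles over a teardrop. There the orbit becomes the meridian of the singular set, and so it decides whether a covering of the regular part can be completed to a manifold.

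\subsection{Earlier work}

Isospectral orbifolds were first obtained from B\'erard's version of Sunada's method \cite{Be}. Later examples show that the spectrum determines neither the isomorphism types of the local groups \cite{SSW} nor their maximal order \cite{RSW}. Sunada's method cannot produce a good and a bad orbifold, because two orbifolds with a common covering are both good or both bad. Sutton's equivariant extension \cite{Su} produces pairs of good orbifolds. The first isospectral bad orbifolds, apart from products, are due to Weilandt \cite{We}, who also reviews the earlier constructions from this point of view. His examples are different metrics on one weighted projective space.

In the positive direction, the spectrum determines the type of an orbifold within the class of closed orientable $2$-orbifolds of nonnegative Euler characteristic \cite[Thm.~5.15]{DGGW}. In particular, it recognizes the bad ones in this class. It also detects local orientability in all dimensions \cite{RS}. To our knowledge it was not known whether a good and a bad orbifold can be isospectral. This differs from the problem of hearing the presence of singular points, for which we refer to \cite{GG}; all orbifolds in our theorems are singular.

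Several of our ingredients are known. The spectrum of Berger spheres is classical, cf.~\cite{Ta}, and Lemma \ref{lem:duplication} is a form of Landen's transformation of theta functions. Factorization identities were used by An, Yu and Yu to construct isospectral homogeneous spaces \cite{AYY}. The comparison of spectra one weight at a time in Lemma \ref{lem:twisted} is the principle behind the torus method of Gordon and Schueth \cite{Go,Sc}, see also \cite{Su}.

Our construction only concerns functions, and it does not reach low dimensions. We leave the following open.

\begin{qst}
Can a good and a bad orbifold be isospectral in dimension $2$ or $3$? Can they be isospectral on differential forms of all degrees, in any dimension?
\end{qst}

\subsection{Structure of the paper}

Section \ref{sec:basics} contains a criterion for the existence of manifold coverings and the notion of an equivariant heat trace. In Section \ref{sec:double} we construct the two fibers. In Section \ref{sec:teardrop} we determine the spectra and the coverings of bundles over a teardrop and prove Theorem \ref{thm:main}. Theorem \ref{thm:triple} is proved in Section \ref{sec:finite}.

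\section{Basics on coverings and spectra}\label{sec:basics}

\subsection{Orbifold coverings}

A surjective map $p:\hat\Orb\To\Orb$ of Riemannian orbifolds is a \emph{covering} if every point of $\Orb$ has a chart $U=\tilde U/\Gamma$ such that on each component of $p^{-1}(U)$ the map $p$ is isometrically equivalent to the projection $\tilde U/\Lambda\To\tilde U/\Gamma$ for some subgroup $\Lambda<\Gamma$. We use the following two sources of coverings. Here a \emph{submetry} is a map which sends each closed ball onto the closed ball of the same radius around the image of its center.

\begin{thm}[{Lange \cite[Thm.~1.2, Prop.~1.3]{La}}]\label{thm:lange}
A submetry with discrete fibers from a complete Riemannian orbifold to a metric space is a covering of Riemannian orbifolds. The same holds for the projection to a Riemannian orbifold from its metric double along the closure of its codimension $1$ stratum.
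\end{thm}

We say that a closed Riemannian orbifold $\Orb$ has \emph{cone type} $k\geq 2$ if its singular set $\Sigma$ is nonempty and connected, and the local group at each point of $\Sigma$ is generated by a rotation of order $k$ whose fixed space has codimension $2$. Set $\Orb_\reg=\Orb\setminus\Sigma$. For a small ball $U=\tilde U/\Z_k$ centered on $\Sigma$ the fundamental group of $U\setminus\Sigma$ is infinite cyclic. A generator, joined to the base point by a path, defines a \emph{meridian} $\mu\in\pi_1(\Orb_\reg)$. As $\Sigma$ is connected, every other meridian is conjugate to $\mu$ or to $\mu^{-1}$. Let
\[
G(\Orb)=\pi_1(\Orb_\reg)/\langle\!\langle \mu^k\rangle\!\rangle
\]
be the quotient by the normal closure of $\mu^k$. This is the orbifold fundamental group, and the next lemma is a special case of Thurston's theory. We include a metric proof.

\begin{lem}\label{lem:criterion}
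Let $\Orb$ be of cone type $k$.
\begin{enumerate}
\item $\Orb$ is good if and only if $\mu$ has order $k$ in $G(\Orb)$.
\item $\Orb$ is very good if and only if $\mu$ has order $k$ in some finite quotient of $G(\Orb)$.
\item If $G(\Orb)$ is trivial, then every covering of $\Orb$ is an isometry.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p:\hat\Orb\To\Orb$ be a covering. Since $p^{-1}(\Sigma)$ has codimension $2$, the restriction of $p$ over $\Orb_\reg$ is an ordinary covering with connected total space. Hence $\pi_1(\Orb_\reg)$ acts transitively on its fiber. The cycles of the permutation defined by $\mu$ correspond to the components $\tilde U/\Lambda$ of $p^{-1}(U)$, and have length $k/|\Lambda|$. In particular, the action factors through $G(\Orb)$.

If this group is trivial, then there is only one sheet and $\Lambda=\Z_k$ for every such ball $U$. This proves (iii). If $\hat\Orb$ is a manifold, then all the groups $\Lambda$ are trivial, and so $\mu$ acts with order $k$. This proves the ``only if'' parts of (i) and (ii).

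Conversely, let $Q$ be a quotient of $G(\Orb)$ in which $\mu$ has order $k$. Let $M_0\To\Orb_\reg$ be the corresponding covering with deck group $Q$. We endow $M_0$ with the lifted length metric and denote its completion by $M$. For every ball $U$ as above, each component of the preimage of $U\setminus\Sigma$ is the connected $k$-fold covering of $U\setminus\Sigma$. In other words, it is a copy of $\tilde U$ with the fixed point set of $\Z_k$ removed.

A Cauchy sequence without limit in $M_0$ projects to a sequence that converges to a point of $\Sigma$, and it eventually stays in one component over a ball around this point. Removing a submanifold of codimension $2$ does not change a Riemannian length metric. Therefore the completion precisely restores the fixed point sets, and $M$ is a complete Riemannian manifold. The action of $Q$ extends to an isometric action on $M$ with closed discrete orbits and quotient $\Orb$. The quotient map is a submetry with discrete fibers, and thus a covering by Theorem \ref{thm:lange}. It has $|Q|$ sheets.
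\end{proof}

\subsection{Equivariant heat traces}

By a \emph{circle manifold} we mean a closed Riemannian manifold $X$ with an isometric action of $S^1=\R/2\pi\Z$, which need not be effective. The loop $\theta\mapsto\theta\cdot x$, $0\leq\theta\leq2\pi$, defines the \emph{orbit class} $c_X\in\pi_1(X,x)$.

Our Laplace operators are nonnegative. There is a Hilbert basis of $L^2(X,\C)$ consisting of smooth functions $v_j$ with $\Delta v_j=\lambda_jv_j$ and $v_j(\theta\cdot x)=e^{in_j\theta}v_j(x)$ for integers $n_j$, the \emph{weights}. For $0<q<1$ we set
\[
Z_X(\theta,q)=\sum_j e^{in_j\theta}q^{\lambda_j}.
\]
This series converges absolutely. It determines, and is determined by, the collection of pairs $(\lambda_j,n_j)$ counted with multiplicities.

Products carry the product metric and the diagonal action. We write $X'$ for $X$ with its metric tensor multiplied by $1/2$, and $X^{(k)}$ for $X$ with the action $(\theta,x)\mapsto (k\theta)\cdot x$. In particular, $X^{(0)}$ carries the trivial action. Then
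\begin{equation}\label{eq:rules}
\begin{gathered}
Z_{X\times Y}=Z_XZ_Y,\\
Z_{X'}(\theta,q)=Z_X(\theta,q^2),\qquad Z_{X^{(k)}}(\theta,q)=Z_X(k\theta,q).
\end{gathered}
\end{equation}
For the unit circle $C$ with its standard action we have $Z_C(\theta,q)=\sum_{l\in\Z}e^{il\theta}q^{l^2}$.

\section{The metric double of a hemisphere}\label{sec:double}

We regard the closed unit hemisphere as a Riemannian $2$-orbifold with mirror boundary. Its metric double is the unit sphere $S$, and the deck transformation is the reflection $\sigma$ in the equator. The circle acts on $S$ by rotations about the polar axis, which commute with $\sigma$.

The eigenspace of $S$ for the eigenvalue $j(j+1)$ has a basis of spherical harmonics of weights $m=-j,\ldots,j$. The reflection $\sigma$ multiplies the harmonic of weight $m$ by $(-1)^{j-m}$. Hence the even and the odd part of this eigenspace have the characters $s_j$ and $s_{j-1}$, respectively, where
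\[
s_j(\theta)=e^{ij\theta}+e^{i(j-2)\theta}+\dots+e^{-ij\theta},\qquad s_{-1}=0.
\]
The equivariant Neumann and Dirichlet traces of the hemisphere are therefore
\[
N=\sum_{j\geq0}s_j(\theta)\,q^{j(j+1)},\qquad D=\sum_{j\geq0}s_{j-1}(\theta)\,q^{j(j+1)}.
\]
We have $Z_S=N+D$, and we set $E=N-D$.

Let $g_0$ be the round metric on the unit sphere $S^3\subset\C^2$, let $h(z)=iz$ be the Hopf vector field, and let $\eta=g_0(h,\cdot)$. We denote by $B$ the Berger sphere $(S^3,2g_0-\eta\otimes\eta)$ with the isometric circle action
\[
\theta\cdot(z_1,z_2)=(e^{i\theta}z_1,e^{-i\theta}z_2).
\]

\begin{lem}\label{lem:berger}
We have $Z_B=N^2-D^2=Z_S\,E$.
\end{lem}

\begin{proof}
The dual metric of $B$ is $\frac12(g_0^{-1}+h\otimes h)$, and its volume form is a constant multiple of the round one. Since $h$ is divergence free, it follows that $\Delta_B=\frac12(\Delta_{g_0}-h^2)$.

The space $L^2(S^3,\C)$ is the Hilbert sum of the spaces $H_{a,b}$, $a,b\geq0$, of harmonic polynomials of degree $a$ in $z$ and degree $b$ in $\bar z$. On $H_{a,b}$ the field $h$ acts as $i(a-b)$. So $\Delta_B$ acts as the scalar
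\[
\tfrac12\bigl((a+b)(a+b+2)+(a-b)^2\bigr)=a(a+1)+b(b+1).
\]
The space $P_{a,b}$ of all polynomials of bidegree $(a,b)$ has the character $s_as_b$, and $P_{a,b}=H_{a,b}\oplus|z|^2P_{a-1,b-1}$. Thus
\[
Z_B=\sum_{a,b\geq0}(s_as_b-s_{a-1}s_{b-1})\,q^{a(a+1)+b(b+1)}=N^2-D^2.\qedhere
\]
\end{proof}

The following identity produces a freely rotating circle from the trace of the reflection.

\begin{lem}\label{lem:duplication}
We have $E(\theta,q)\,E(0,q)=E(\theta,q^2)\,Z_C(\theta,q^2)$.
\end{lem}

\begin{proof}
The difference $s_j-s_{j-1}$ is the alternating sum $\sum_{|m|\leq j}(-1)^{j-m}e^{im\theta}$. After multiplication by $e^{i\theta/2}+e^{-i\theta/2}$ it telescopes to $e^{i(j+1/2)\theta}+e^{-i(j+1/2)\theta}$. Hence
\begin{equation}\label{eq:theta}
2\cos(\theta/2)\,q^{1/4}E(\theta,q)=T(\theta,q):=\sum_{a\in\frac12+\Z}e^{ia\theta}q^{a^2}.
\end{equation}
For $a,b\in\frac12+\Z$ exactly one of the integers $a-b$ and $a+b$ is even, and the substitution $b\mapsto-b$ interchanges the two cases. The pairs with $a-b$ even are uniquely of the form $(a,b)=(r+l,r-l)$ with $r\in\frac12+\Z$ and $l\in\Z$. Consequently,
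\begin{align*}
T(\theta,q)\,T(0,q)&=\sum_{a,b}e^{ia\theta}q^{a^2+b^2}
=2\sum_{r,l}e^{i(r+l)\theta}q^{2r^2+2l^2}\\
&=2\,T(\theta,q^2)\,Z_C(\theta,q^2).
\end{align*}
We insert \eqref{eq:theta} and cancel the factor $4\cos(\theta/2)q^{1/2}$. This gives the claim for $\cos(\theta/2)\neq0$, and by continuity for all $\theta$.
\end{proof}

Now we define two circle manifolds of dimension $8$,
\[
X_0=B\times S'\times B^{(0)},\qquad X_1=C'\times B'\times S\times S^{(0)}.
\]

\begin{prp}\label{prp:fibers}
We have $Z_{X_0}=Z_{X_1}$. The group $\pi_1(X_0)$ is trivial, and $\pi_1(X_1)$ is infinite cyclic and generated by the orbit class.
\end{prp}

\begin{proof}
Set $F=Z_S(\theta,q)\,Z_S(\theta,q^2)\,Z_S(0,q)$. By \eqref{eq:rules} and Lemma \ref{lem:berger} we have
\[
Z_{X_0}=F\cdot E(\theta,q)\,E(0,q),\qquad Z_{X_1}=F\cdot E(\theta,q^2)\,Z_C(\theta,q^2).
\]
These agree by Lemma \ref{lem:duplication}. All factors of $X_0$ and $X_1$ other than $C'$ are simply connected, and an orbit in $X_1$ winds once around $C'$.
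\end{proof}

\section{Bundles over a teardrop}\label{sec:teardrop}

\subsection{Spectra of twisted products}

Let $P$ be a circle manifold whose action is effective and generated by a vector field $\xi$ of unit length. Let $X$ be any circle manifold, with generating field $\zeta$. The diagonal action on $P\times X$ is effective and has finite stabilizers, and so its quotient
\[
P\times_{S^1}X=(P\times X)/S^1
\]
is a closed orbifold. The distribution $\mathcal H=\xi^\perp\oplus TX$ is invariant and complementary to the orbits. We endow the quotient with the Riemannian metric for which the differential of the projection restricts to an isometry on $\mathcal H$, where $\mathcal H$ carries the restriction of the product metric.

The action on the factor $X$ alone descends to an isometric action on the quotient. If the action on $P$ is free, then this turns $P\times_{S^1}X$ into a circle manifold.

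\begin{lem}\label{lem:twisted}
Suppose that $Z_X=Z_Y$. Then $P\times_{S^1}X$ and $P\times_{S^1}Y$ are isospectral. If the action on $P$ is free, then their equivariant heat traces agree as well.
\end{lem}

\begin{proof}
Let $p:P\times X\To\Orb=P\times_{S^1}X$ be the projection. Smooth functions $f$ on $\Orb$ correspond to smooth invariant functions $\hat f=f\circ p$. The vector $\xi+\zeta$ and an orthonormal basis of $\mathcal H$ span a parallelepiped of volume $1$ in the product metric, and almost all orbits have minimal period $2\pi$. Together with the definition of the metric on $\Orb$ this gives
\[
\int_{P\times X}\hat f=2\pi\int_\Orb f,\qquad |df|^2\circ p=|d\hat f|^2-|\xi\hat f|^2 .
\]
The operator $\Delta_P+\xi^2+\Delta_X$ preserves the invariant functions, and $\xi$ is divergence free. So Green's formula shows that
\[
(\Delta_\Orb f)\circ p=(\Delta_P+\xi^2+\Delta_X)\hat f.
\]

Choose Hilbert bases of eigenfunctions $u_a$ on $P$ and $v_j$ on $X$, with eigenvalues $\kappa_a$ and $\lambda_j$ and with weights $m_a$ and $n_j$. The products $u_av_j$ with $m_a+n_j=0$ form a Hilbert basis of the invariant part of $L^2(P\times X,\C)$. Hence they define a complete orthogonal system of eigenfunctions on $\Orb$. The function $u_av_j$ has the eigenvalue $\kappa_a-m_a^2+\lambda_j$, and it has weight $n_j$ for the action on $\Orb$. These data only depend on $P$ and on $Z_X$.
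\end{proof}

\subsection{Coverings of twisted products}

For $k\geq2$ let $P_k$ be the sphere $S^3\subset\C^2$ with the action
\[
\theta\cdot(z,w)=(e^{i\theta}z,e^{ik\theta}w)
\]
and the invariant metric $g_0/g_0(\xi,\xi)$, in which the generating field $\xi$ has unit length. The quotient $P_k/S^1$ is the teardrop of order $k$. For a circle manifold $X$ we set
\[
\Orb_k(X)=P_k\times_{S^1}X^{(k)}.
\]
This orbifold has dimension $\dim X+2$. By \eqref{eq:rules} and Lemma \ref{lem:twisted} its spectrum only depends on $k$ and $Z_X$.

\begin{prp}\label{prp:meridian}
The orbifold $\Orb_k(X)$ has cone type $k$, and there is an isomorphism
\[
G(\Orb_k(X))\cong\pi_1(X)/\langle\!\langle c_X^k\rangle\!\rangle
\]
which maps a meridian to $c_X^{-1}$.
\end{prp}

\begin{proof}
Let $\mathbb D\subset\C$ be the open unit disk. Every orbit in $P_k\times X^{(k)}$ with $w\neq0$ meets the slice on which $w$ is real and positive. We identify this slice with $\mathbb D\times X$ by means of the coordinate $z$. Its stabilizer is $\Z_k\subset S^1$, which rotates $\mathbb D$ and acts trivially on $X^{(k)}$. Hence the open subset $\{w\neq0\}$ of $\Orb_k(X)$ is diffeomorphic to $(\mathbb D/\Z_k)\times X$.

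On $\{z\neq0\}$ the action is free. So $\Orb_k(X)$ has cone type $k$, with singular set $\{z=0\}\cong X$. Every orbit with $z\neq 0$ contains exactly one point at which $z$ is real and positive. By means of the coordinate $w$ this identifies the regular part with $\mathbb D\times X$, and its fundamental group with $\pi_1(X)$.

Fix a small $\varepsilon>0$, set $w_0=\sqrt{1-\varepsilon^2}$, and let $x\in X$. By the first description, a meridian is given by the loop
\[
t\mapsto\bigl[(\varepsilon e^{it},w_0),\,x\bigr]=\bigl[(\varepsilon,e^{-ikt}w_0),\,(-kt)\cdot x\bigr],\qquad 0\leq t\leq 2\pi/k .
\]
In the second description its $X$-component runs once backwards through the orbit loop of $x$. So it represents $c_X^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prp:fibers} and Lemma \ref{lem:twisted} the $10$-dimensional orbifolds $\Orb_k(X_0)$ and $\Orb_k(X_1)$ are isospectral. By Proposition \ref{prp:meridian} the group $G(\Orb_k(X_0))$ is trivial. Hence $\Orb_k(X_0)$ is bad and has no nontrivial coverings by Lemma \ref{lem:criterion}.

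Write $X_1=C'\times R$, where $R=B'\times S\times S^{(0)}$ is diffeomorphic to $S^3\times S^2\times S^2$. Every orbit in $P_k\times X_1^{(k)}$ meets the submanifold $P_k\times\{1\}\times R$ transversally. The elements of $S^1$ that fix $1\in (C')^{(k)}$ form the subgroup $\Z_k$. This group acts trivially on $R^{(k)}$ and rotates the coordinate $z$ of $P_k$. Thus $\Orb_k(X_1)$ is diffeomorphic, as an orbifold, to $(S^3/\Z_k)\times R$. This proves the first part of the theorem.

For $n>10$ we multiply $X_0$ and $X_1$ by the same torus of dimension $n-10$ with the trivial action. The equivariant heat traces still agree. In the first case the orbit class is still trivial. In the second case it is still mapped to a generator by a homomorphism from the fundamental group onto $\Z_k$. The claim follows from Proposition \ref{prp:meridian} and Lemma \ref{lem:criterion}.
\end{proof}

\section{Finite manifold coverings}\label{sec:finite}

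To prove Theorem \ref{thm:triple} we need an orbit class of infinite order which is invisible in all finite quotients. We obtain it from the following result.

\begin{thm}[Deligne \cite{De}]\label{thm:deligne}
Let $g\geq 2$, and let $\Gamma$ be the preimage of $\Sp_{2g}(\Z)$ in the universal covering group of $\Sp_{2g}(\R)$, so that there is a central extension
\[
1\To\Z\To\Gamma\To\Sp_{2g}(\Z)\To1.
\]
Then every subgroup of finite index in $\Gamma$ contains $2\Z$.
\end{thm}

We fix such a group $\Gamma$ and a generator $\gamma$ of its central subgroup $2\Z$.

\begin{lem}\label{lem:realization}
There is a $5$-dimensional circle manifold $Y$, whose action is free and generated by a unit vector field, such that $\pi_1(Y)\cong\Gamma$ and $c_Y$ corresponds to $\gamma$.
\end{lem}

\begin{proof}
The group $Q=\Gamma/\langle\gamma\rangle$ is an extension of $\Sp_{2g}(\Z)$ by a group of order $2$. So it is finitely presented, and hence the fundamental group of a closed smooth $4$-manifold $V$. The central extension $\langle\gamma\rangle\To\Gamma\To Q$ has a class in $H^2(Q;\Z)$. It is realized as the sequence of fundamental groups of the principal circle bundle over $K(Q,1)$ with this Euler class.

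Let $Y\To V$ be a smooth principal circle bundle isomorphic to the pull-back under the classifying map $V\To K(Q,1)$. The boundary map $\pi_2(V)\To\pi_1(S^1)$ factors through $\pi_2(K(Q,1))=0$. By the five lemma the bundle map induces an isomorphism $\pi_1(Y)\To\Gamma$, and it sends the class of the fiber to $\gamma$. As a metric on $Y$ we take the sum of the square of a connection form and the pull-back of a metric on $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:triple}]
For $a=0,1$ consider the $12$-dimensional circle manifold $W_a=Y\times_{S^1}X_a$. By Proposition \ref{prp:fibers} and Lemma \ref{lem:twisted} we have $Z_{W_0}=Z_{W_1}$. The homotopy sequence of the principal circle bundle $Y\times X_a\To W_a$ gives
\[
\pi_1(W_a)=\bigl(\Gamma\times\pi_1(X_a)\bigr)/\langle(\gamma,c_{X_a})\rangle ,
\]
and the orbit class of $W_a$ is the image of $(1,c_{X_a})$. So $c_{W_0}$ is trivial. Since $\gamma$ is central, the map $(\alpha,c_{X_1}^m)\mapsto\alpha\gamma^{-m}$ induces an isomorphism $\pi_1(W_1)\To\Gamma$. It sends $c_{W_1}$ to $\gamma^{-1}$.

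Fix $k\geq2$. The circle manifolds $W_0\times X_0$, $W_1\times X_0$ and $W_0\times X_1$ have the same equivariant heat trace. Therefore the $22$-dimensional orbifolds
\[
\Orb_k(W_0\times X_0),\qquad \Orb_k(W_1\times X_0),\qquad \Orb_k(W_0\times X_1)
\]
are isospectral. We apply Proposition \ref{prp:meridian} and Lemma \ref{lem:criterion} to each of them.

In the first orbifold the meridian is trivial, and so this orbifold is bad.

For the second orbifold the group $G$ is $\Gamma/\langle\gamma^k\rangle$, and the meridian is the image of $\gamma$. It has order $k$, because $\gamma$ is central and of infinite order. By Theorem \ref{thm:deligne} it is trivial in every finite quotient of $G$. So this orbifold is good but not very good.

For the third orbifold we have $G=\pi_1(W_0)\times\Z_k$, and the meridian generates the second factor. So this orbifold is very good.

Finally, for $n>22$ we multiply all three fibers by a torus of dimension $n-22$ with the trivial action. This replaces each group $G$ by $G\times\Z^{n-22}$ and leaves the meridian in the first factor, so that none of the three conclusions changes.
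\end{proof}

\end{document}
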